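\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\AT}{\mathrm{A}_{\top,\infty}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\BPT}{\medskip\noindent\textbf{Proof of Theorem} }
\newcommand{\BPC}{\medskip\noindent\textbf{Proof of Corollary} }

\begin{document}

\title[The Tangential Aronsson System by a Single Comparison]
{Absolutely Minimizing Maps and the Tangential Aronsson System:
A Proof by a Single Comparison}
\author{Claude}
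\date{Autonomous unpublished manuscript}


\begin{abstract}
By using the energy density as its own test function, we give a short proof of
Katzourakis' theorem that $C^2$ Absolutely Minimizing Maps
$u:\R^n\longrightarrow\R^N$ of a supremal functional with $C^1$ Hamiltonian
solve the tangential Aronsson PDE system. If the system fails at a point, one
explicit function defines both a domain and a variation which lowers the energy
on that domain. Only the chain rule and continuity are needed. The same
argument applies to minimizers which are merely $C^1$.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

Let $H=H(P,\eta,x)\geq0$ be a $C^1$ function on
$(\R^N\ot\R^n)\times\R^N\times\R^n$. This note concerns the \emph{supremal
functional}
\begin{equation} \label{1.1}
E_\infty(u,\Om)\ :=\ \esssup_{x\in\Om}\, H\big(Du(x),u(x),x\big)
\end{equation}
of locally Lipschitz maps $u:\R^n\longrightarrow\R^N$, and the
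\emph{tangential Aronsson PDE system}
\begin{equation} \label{1.2}
\AT u\ :=\ H_P(Du,u,\cdot)\, D\big(H(Du,u,\cdot)\big)\ =\ 0.
\end{equation}
Here the $N\times n$ matrix $H_P$ acts on the gradient of the \emph{energy
density} $H(Du,u,\cdot)$. In components, with summation over repeated indices,
\eqref{1.2} reads
\[
H_{P_{\alpha i}}\Big(H_{P_{\beta j}}D^2_{ij}u_\beta\,+\,H_{\eta_\beta}D_iu_\beta
\,+\,H_{x_i}\Big)\ =\ 0,\qquad \alpha=1,\dots,N.
\]

For $N=1$, the link between \eqref{1.1} and \eqref{1.2} was found by Aronsson
\cite{A1,A2}. Derivations in the viscosity sense are due to Jensen \cite{J},
Barron, Jensen and Wang \cite{BJW}, Crandall \cite{C}, and Crandall, Wang and
Yu \cite{CWY}. For maps, Katzourakis \cite[Theorem 2.1]{K1} proved that every
$C^2$ Absolute Minimizer of \eqref{1.1} solves \eqref{1.2}, extending a result
of Capogna and Raich \cite{CR} for a particular Hamiltonian. Following an idea
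of Jensen, he adds a quadratic of size $\delta$ to $u$ on a ball of radius
$\e$, expands both energies, and lets first $\e$ and then $\delta$ tend to
zero. A condensed version for the $\infty$-Laplacian appears in \cite{K2}.

The shortest earlier proof that we know is that of Ayanbayev and Katzourakis
\cite[Theorem 4(I)]{AK}, written for $H\in C^2$. It keeps the ball and the
quadratic, and applies Danskin's theorem \cite{D} on the derivative of a
maximum. This gives information at an unknown maximum point of the density in
the ball. One then distinguishes interior from boundary maxima, uses the
tangency of the sphere to a level set to identify the radial direction with the
gradient of the density, and finally shrinks the ball. More recently,
Katzourakis \cite{K4} has extended Danskin's theorem to essential suprema and
deduced scalar Aronsson equations of any order from it.

In Section \ref{section2} we prove the theorem of \cite{K1}, under its original
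hypotheses, without any of these steps. They are needed because on a ball one
does not know where the density $h=H(Du,u,\cdot)$ is largest. We choose the
domain so that this is known in advance. Given a point $x$, the function
\[
\phi(z)\ =\ h(z)-h(x)+|z-x|^2
\]
serves both as the defining function of the domain $\{\phi<0\}$ and as the
variation. If $Dh(x)\neq0$, then $x$ is the only maximum point of $h$ on the
closure of this domain. Moreover $D\phi(x)=Dh(x)$, so the first variation of
the density at $x$ is the operator \eqref{1.2} itself. One comparison on one
fixed domain then completes the proof.

Several ingredients have precedents. Sublevel sets of the density, intersected
with small balls, are used as domains in \cite{K3} and by Katzourakis and Pryer
\cite{KP}. The latter paper, on second order problems, is the closest in
spirit: its test functions are built from the density by Whitney extension and
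a cut-off. Making a maximum strict by a quadratic penalty is customary in the
theory of Viscosity Solutions. Our closing estimate is the elementary argument
behind Danskin's theorem when there is a single maximum point, and we give it
in full. What we add is the use of the same penalized function for the domain
and for the variation, which makes localization and boundary values automatic.

In Section \ref{section3} we observe that the density may be replaced by any
$C^1$ function touching it from above. This extends the theorem to $C^1$
minimizers. That section is not needed for the main proof.

\section{A Direct Derivation of the Tangential Aronsson System.}
\label{section2}

\subsection{The Energy Density as a Test Function.} \label{subsection2.1}
A map $u\in W^{1,\infty}_{loc}(\R^n)^N$ is called \emph{Absolutely Minimizing}
for \eqref{1.1} if
\begin{equation} \label{2.1}
E_\infty(u,\Om)\ \leq\ E_\infty(u+g,\Om)
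\end{equation}
for every open $\Om\subset\subset\R^n$ and every
$g\in W^{1,\infty}_0(\Om)^N$. As in \cite{K1,AK}, the admissible $g$ include
all $C^1$ maps which vanish on $\p\Om$.

\begin{theorem}[Katzourakis \cite{K1}] \label{th1}
Suppose that $H\in C^1\big((\R^N\ot\R^n)\times\R^N\times\R^n\big)$ and
$H\geq0$. Then every Absolutely Minimizing Map $u\in C^2(\R^n)^N$ of
\eqref{1.1} satisfies $\AT u=0$ on $\R^n$.
\end{theorem}

\BPT \ref{th1}. Let $h:=H(Du,u,\cdot)\in C^1(\R^n)$, and suppose that
$\xi:=\AT u(x)\neq0$ at some point $x$. In particular $Dh(x)\neq0$. Set
\begin{equation} \label{2.2}
\phi(z)\ :=\ h(z)-h(x)+|z-x|^2,\qquad \Om\ :=\ \{\phi<0\}.
\end{equation}
The open set $\Om$ is bounded because $h\geq0$, and $\phi=0$ on $\p\Om$. Since
$\phi(x)=0$ and $D\phi(x)=Dh(x)\neq0$, we have $x\in\p\Om$. Therefore
\begin{equation} \label{2.3}
h(x)\ \leq\ E_\infty(u,\Om),\qquad
h(z)\ \leq\ h(x)-|z-x|^2\ \text{ for } z\in\overline\Om.
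\end{equation}

Let $h_t:=H\big(Du-t\,\xi\ot D\phi,\ u-t\phi\,\xi,\ \cdot\,\big)$ be the density
of the competitor $u-t\phi\,\xi$. Both $h_t(z)$ and $\p_th_t(z)$ are continuous
in $(t,z)$, and $h_0=h$. As $\phi(x)=0$, the chain rule gives
\[
\p_t h_t(x)\big|_{t=0}\ =\ -\,\xi^\top H_P\big(Du(x),u(x),x\big)\,D\phi(x)
\ =\ -|\xi|^2\ <\ 0.
\]
Hence there is $r>0$ such that $\p_th_t(z)<0$ for $0\leq t\leq r$ and
$|z-x|\leq r$. Fix $t\in(0,r]$ so small that $h_t<h+r^2$ on the compact set
$\overline\Om$. By \eqref{2.3}, for $z\in\overline\Om$ we have
\[
\begin{array}{ll}
h_t(z)\ <\ h(z)\ \leq\ h(x), & \text{ if } |z-x|\leq r, \smallskip\\
h_t(z)\ <\ h(z)+r^2\ \leq\ h(x), & \text{ if } |z-x|> r.
\end{array}
\]
Thus
$E_\infty(u-t\phi\,\xi,\Om)=\max_{\overline\Om}h_t<h(x)\leq E_\infty(u,\Om)$,
which contradicts \eqref{2.1}. \qed

\subsection{An Example and Remarks on the Domain.} \label{subsection2.2}
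The proof above is complete. We now illustrate it and record what it uses of
\eqref{2.1}.

\begin{example}
Take $n=N=1$, $H=P^2$, $u(z)=z^2/2$ and $x=1$. Then $\xi=4$,
$\phi(z)=2z(z-1)$ and $\Om=(0,1)$. For $t=1/16$ the competitor
$u-t\phi\,\xi$ is the chord $z/2$, and the energy drops from $1$ to $1/4$.
\end{example}

\begin{remark}
Only $C^1$ variations along a fixed direction $\xi$ occur, so the proof also
covers the rank-one absolute minimisers of \cite{AK}. If domains are required
to be connected, replace $\Om$ by the component which contains $x-sDh(x)$ for
all small $s>0$. If $W^{1,\infty}_0(\Om)$ is defined as a weak* closure, note
that $\phi$ is the weak* limit on $\Om$ of the compactly supported Lipschitz
functions $\min\{\phi+1/j,0\}$.
\end{remark}

\begin{remark}
Our domain is generally not a ball, whereas the proofs in \cite{K1,AK} invoke
\eqref{2.1} on balls only. If one wishes to assume no more than that, the
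argument of \cite{AK} can be shortened as follows, at the cost of a multiplier
and a limit. Fix $x$ and $\xi\in\R^N$, let
$g(z):=\frac12(|z-x|^2-\e^2)\,\xi$, and let $f_t$ be the density of $u+tg$. Let
$z_\e$ maximize $f_\e$ over $\overline{\mB}_\e(x)$. Minimality gives
$f_\e(z_\e)\geq f_0(z_\e)$, so by the mean value theorem
\[
\xi^\top H_P\,(z_\e-x)\,+\,H_\eta^\top g(z_\e)\ \geq\ 0,
\]
where $H_P,H_\eta$ are evaluated along $u+sg$ at $z_\e$, for some $s\in(0,\e)$.
At the maximum point, $Df_\e(z_\e)=\lambda(z_\e-x)$ with $\lambda\geq0$ and
$\lambda g(z_\e)=0$. Multiplying by $\lambda$ yields
$\xi^\top H_P\,Df_\e(z_\e)\geq0$. As $\e\to0$, we have $z_\e\to x$ and
$u+\e g\to u$ in $C^2_{loc}$. Hence $\xi^\top\AT u(x)\geq0$ for every $\xi$,
that is, $\AT u(x)=0$.
\end{remark}

\section{Absolutely Minimizing Maps of Class $C^1$.} \label{section3}

In the proof of Theorem \ref{th1}, the derivative of $h$ served only to
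construct $\phi$, and the sign of $H$ only to make $\Om$ bounded. Both can be
dispensed with. In this section $U\subseteq\R^n$ is open,
$H\in C^1\big((\R^N\ot\R^n)\times\R^N\times U\big)$ has arbitrary sign, and
$u\in C^1(U)^N$ satisfies \eqref{2.1} for all open $\Om\subset\subset U$. The
density $h=H(Du,u,\cdot)$ is now merely continuous.

\begin{theorem} \label{th2}
If $\psi$ is $C^1$ near $x\in U$ and $h-\psi$ has a local maximum at $x$, then
\[
H_P\big(Du(x),u(x),x\big)\,D\psi(x)\ =\ 0.
\]
In particular, \eqref{1.2} holds whenever $h\in C^1(U)$, even if $u$ is not
twice differentiable.
\end{theorem}

\BPT \ref{th2}. After adding a constant to $\psi$, we may assume that
$\psi(x)=h(x)$ and $h\leq\psi$ on a ball $\overline{\mB}_R(x)\subseteq U$ on
which $\psi$ is $C^1$. Suppose that $\xi:=H_P(Du(x),u(x),x)D\psi(x)\neq0$. In
place of \eqref{2.2}, set
\[
\phi(z)\ :=\ \psi(z)-\psi(x)+k|z-x|^2,\qquad
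\Om\ :=\ \{z\in\mB_R(x)\,:\,\phi(z)<0\},
\]
with $k\geq1$ so large that $\phi>0$ on $\p\mB_R(x)$. Then
$\Om\subset\subset\mB_R(x)$ and $\phi=0$ on $\p\Om$. Also $x\in\p\Om$, since
$\phi(x)=0$ and $D\phi(x)=D\psi(x)\neq0$. As $h\leq\psi$ on $\overline\Om$,
both inequalities in \eqref{2.3} hold. The part of the proof of Theorem
\ref{th1} which follows \eqref{2.3} applies word for word, with $r<R$, and
gives a contradiction. For the last assertion, take $\psi=h$. \qed

\medskip

For $C^2$ maps, the next statement is immediate from \eqref{1.2} (cf.\
\cite{AK}). Theorem \ref{th2} gives it for $C^1$ maps.

\begin{corollary} \label{cor1}
If $U$ is connected and $H_P(Du,u,\cdot)$ has rank $n$ throughout $U$, then
$h$ is constant. In particular, for $H(P)=\frac12|P|^2$, every Absolutely
Minimizing $C^1$ immersion of $U$ has constant $|Du|$.
\end{corollary}

\BPC \ref{cor1}. Let $\overline{\mB}_R(y)\subseteq U$ and $\e>0$, and set
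\[
\psi(z)\ :=\ \frac{\e\,|z-y|^2}{R^2-|z-y|^2},\qquad z\in\mB_R(y).
\]
Since $\psi\to+\infty$ at $\p\mB_R(y)$, the function $h-\psi$ attains its
maximum at some $x\in\mB_R(y)$. Theorem \ref{th2} and the rank condition give
$D\psi(x)=0$, which forces $x=y$. Thus $h\leq h(y)+\psi$, and letting $\e\to0$
we obtain $h\leq h(y)$ on $\mB_R(y)$. Exchanging the roles of two nearby points
shows that $h$ is locally constant, and hence constant on $U$. \qed

\begin{thebibliography}{CWY}

\bibitem[A1]{A1} G. Aronsson, \emph{Minimization problems for the functional
$\sup_x F(x,f(x),f'(x))$}, Ark. Mat. 6 (1965), 33--53.

\bibitem[A2]{A2} G. Aronsson, \emph{Extension of functions satisfying Lipschitz
conditions}, Ark. Mat. 6 (1967), 551--561.

\bibitem[AK]{AK} B. Ayanbayev, N. Katzourakis, \emph{Vectorial variational
principles in $L^\infty$ and their characterisation through PDE systems},
arXiv:1812.03378.

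\bibitem[BJW]{BJW} E. N. Barron, R. Jensen, C. Wang, \emph{The Euler equation
and absolute minimizers of $L^\infty$ functionals}, Arch. Ration. Mech. Anal.
157 (2001), 255--283.

\bibitem[CR]{CR} L. Capogna, A. Raich, \emph{An Aronsson type approach to
extremal quasiconformal mappings}, J. Differential Equations 253 (2012),
851--877.

\bibitem[C]{C} M. G. Crandall, \emph{An efficient derivation of the Aronsson
equation}, Arch. Ration. Mech. Anal. 167 (2003), 271--279.

\bibitem[CWY]{CWY} M. G. Crandall, C. Wang, Y. Yu, \emph{Derivation of the
Aronsson equation for $C^1$ Hamiltonians}, Trans. Amer. Math. Soc. 361 (2009),
103--124.

\bibitem[D]{D} J. M. Danskin, \emph{The theory of max-min, with applications},
SIAM J. Appl. Math. 14 (1966), 641--664.

\bibitem[J]{J} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing
the sup norm of the gradient}, Arch. Ration. Mech. Anal. 123 (1993), 51--74.

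\bibitem[K1]{K1} N. Katzourakis, \emph{$L^\infty$ variational problems for maps
and the Aronsson PDE system}, J. Differential Equations 253 (2012), 2123--2139;
arXiv:1105.4518.

\bibitem[K2]{K2} N. Katzourakis, \emph{$\infty$-minimal submanifolds},
arXiv:1205.4685.

\bibitem[K3]{K3} N. Katzourakis, \emph{A new characterisation of
$\infty$-harmonic and $p$-harmonic maps via affine variations in $L^\infty$},
arXiv:1509.01811.

\bibitem[K4]{K4} N. Katzourakis, \emph{Semi-differentiability of generalised
$L^\infty$ envelopes with applications to supremal functionals},
arXiv:2609.27918.

\bibitem[KP]{KP} N. Katzourakis, T. Pryer, \emph{Second order $L^\infty$
variational problems and the $\infty$-Polylaplacian}, arXiv:1605.07880.

\end{thebibliography}

\end{document}
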